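\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\HH{\mathbb H}

\begin{document}

\title[A new Gorenstein $\Q$-homology projective plane]{A new singularity type on Gorenstein $\Q$-homology projective planes of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a $\Q$-homology projective plane with ample canonical class and singularity type $D_6\oplus A_1$, although the expected number of moduli for this type is negative. It is a free quotient of an explicit intersection of four quadrics of rank three by the quaternion group. The same construction gives explicit equations for the type $A_7$. Thus 17 of the 23 candidates of Hwang, Keum and Ohashi are now known to occur with ample canonical class.
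\end{abstract}

\maketitle

\section{Introduction}

By a \textit{Gorenstein $\Q$-homology projective plane} we mean a normal projective surface $\bar S$ with $b_2(\bar S)=1$ and only rational double points. Its \textit{singularity type} $R$ is the sum of the root lattices of its singular points. The minimal resolution has $p_g=q=0$ and $K^2=9-{\rm rank}(R)$. As in \cite{HKO}, we write ${\bf L}_{K<0}$, ${\bf L}_{K\equiv0}$ and ${\bf L}_{K>0}$ for the lists of types which occur when $K$ is anti-ample, numerically trivial and ample, respectively.

Hwang, Keum and Ohashi \cite[Theorem 1.1]{HKO} proved that there are at most 58 types, and realized 56 of them. Sch\"utt \cite{Schuett} completed the case $K\equiv 0$. So ${\bf L}_{K<0}$ and ${\bf L}_{K\equiv0}$ are known, and have 27 and 31 members. For the symplectic version of the problem see \cite{JP}.

The undetermined part of the classification is ${\bf L}_{K>0}$. By \cite[Theorem 1.1 and Remark 1.2]{HKO}, it is contained in the set of 23 types obtained from ${\bf L}_{K<0}$ by deleting $A_1$, $A_2\oplus A_1$, $A_3\oplus2A_1$ and $D_4\oplus3A_1$. Keum \cite{Keum} realized $3A_2$ and $4A_2$, and Frapporti \cite{Frapporti} realized $2A_3\oplus A_1$ and $2A_3\oplus2A_1$. Recently Szab\'o \cite[Section 6]{Szabo} realized all thirteen types of rank 8 by a computer search among numerical Godeaux surfaces. The type $A_7$ is implicit in his work, since it appears on a double cover of his surface of type $D_6\oplus2A_1$. These results leave seven types open, and we settle one of them.

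\begin{theorem}\label{main}
There is a Gorenstein $\Q$-homology projective plane with ample canonical class and singularity type $D_6\oplus A_1$. Its fundamental group is the quaternion group of order $8$. Consequently ${\bf L}_{K>0}$ contains the following $17$ types.

\medskip
$K^2=1$ $(13$ types$):$ $A_8$, $A_7\oplus A_1$, $A_5\oplus A_2\oplus A_1$, $2A_4$, $2A_3\oplus2A_1$, $4A_2$, $D_8$, $D_6\oplus2A_1$, $D_5\oplus A_3$, $2D_4$, $E_8$, $E_7\oplus A_1$, $E_6\oplus A_2$.

\medskip
$K^2=2$ $(3$ types$):$ $D_6\oplus A_1$, $A_7$, $2A_3\oplus A_1$.

\medskip
$K^2=3$ $(1$ type$):$ $3A_2$.
\end{theorem}

This falls short of a complete determination of ${\bf L}_{K>0}$. The six candidates $E_7$, $A_5\oplus A_2$, $E_6$, $A_5\oplus A_1$, $D_5$ and $A_4$ remain undecided.

The difficulty in rank less than 8 is that the expected number of moduli,
$$10\chi(\mathcal O)-2K^2-{\rm rank}(R)=1-K^2,$$
is negative. We get around it as follows.

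A free quotient of an intersection of four quadrics in $\P^6$ by a group of order 8 has $p_g=0$ and $K^2=2$. This construction is classical; see \cite{MPR}, and \cite{Beauville} for the quaternion group. A quotient of this kind with singularities $2A_3\oplus A_1$ appears in \cite{BR}. We take the four quadrics to be of rank three and to form one orbit of the group. The vertices of the quadrics then force singular points on the quotient, in general four nodes. We still have three parameters, one more than the expected $6-4$. We use them to make three of the nodes collide to a point of type $D_6$ (Section \ref{proof}), or all four to a point of type $A_7$ (Section \ref{A7}). All the computations can be done by hand.

\begin{remark}
Unlike $A_7$, the type $D_6\oplus A_1$ cannot be derived from the earlier examples by a covering branched at the singular points. Both $K^2$ and the orbifold Euler number $e_{orb}=3-\sum_p(1-1/|\Gamma_p|)$, where $\Gamma_p$ is the local fundamental group, are multiplicative in such coverings. For $D_6\oplus A_1$ they are $2$ and $25/16$, so the base would have $K^2=1$ and $e_{orb}=25/32$. The only types of rank 8 with $e_{orb}<1$ are $2A_3\oplus2A_1$ and $4A_2$, with values $1/2$ and $1/3$.
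\end{remark}

\medskip
The ground field is $\C$, and $i=\sqrt{-1}$. The indices $g,h$ run over $0,1,2,3$, and $j$ runs over $1,2,3$. The word ``cyclically'' refers to cyclic permutations of $1,2,3$.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{A family of quaternion quotients.}
Let $\HH$ be the quaternion algebra over $\C$, with basis $e_0=1,e_1,e_2,e_3$, where $e_j^2=-1$ and $e_1e_2=-e_2e_1=e_3$. For $x=\sum x_ge_g$ we write $\bar x$ for the quaternion conjugate, a $\C$-linear function of $x$, and $N(x)=x\bar x=\sum x_g^2$. We call $m=1+m_1e_1+m_2e_2+m_3e_3$ \textit{admissible} if
$$N(m)\neq0\quad\text{and}\quad m_j^2\neq0,-1\quad(j=1,2,3).$$
Fix an admissible $m$, and define linear forms on $\HH$ by $a_g=x_g$ and $b_g=(xm)_g$. The coefficients of $b_0,\dots,b_3$ are the rows of
\begin{equation}\label{M}
M=\begin{pmatrix}
1&-m_1&-m_2&-m_3\\
m_1&1&m_3&-m_2\\
m_2&-m_3&1&m_1\\
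m_3&m_2&-m_1&1
\end{pmatrix}.
\end{equation}
Let $\P^6$ be the hyperplane $y_0+y_1+y_2+y_3=0$ in the space $\P^7$ with coordinates $x_g,y_g$, and put
$$Y_m=\{y_g^2=a_gb_g\ \text{ for } g=0,1,2,3\}\subset\P^6.$$

Left multiplication by an element of $G=\{\pm e_0,\pm e_1,\pm e_2,\pm e_3\}$ is a signed permutation of the coordinates of $x$, and the same signed permutation of the coordinates of $xm$. Hence it permutes the four products $a_gb_g$. We let it permute the $y_g$ in the same way. This defines an action of $G$ on $Y_m$, transitive on the four equations. The element $-1$ acts as $\iota(x,y)=(-x,y)$. Put $\bar S_m=Y_m/G$.

\begin{lemma}\label{free}
\begin{enumerate}
\item Any four forms, one from each pair $\{a_g,b_g\}$, are linearly independent.
\item The scheme $Y_m$ is a complete intersection surface, and $G$ acts freely on it.
\item The surface $\bar S_m$ is connected and Gorenstein. It has ample canonical class, $K^2=2$ and $h^1(\mathcal O)=h^2(\mathcal O)=0$.
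\end{enumerate}
\end{lemma}

\begin{proof}
(1) The determinant of the four forms is a principal minor of $M$. According as its size is $0,1,2,3$ or $4$, it equals $1$, $1$, some $1+m_j^2$, $N(m)$ or $N(m)^2$.

(2) By (1), $Y_m$ is disjoint from the 3-plane $\{y=0\}\subset\P^6$. Hence $\dim Y_m\le2$, and $Y_m$ is a complete intersection. It is also disjoint from $\{x=0\}$, so $\iota$ has no fixed point. Every nontrivial subgroup of $G$ contains $-1$, so the action is free.

(3) By (2), $Y_m$ is connected, with $\omega=\mathcal O(1)$, $K^2=16$, $h^1(\mathcal O)=0$ and $\chi(\mathcal O)=8$. The map $Y_m\to\bar S_m$ is \'etale of degree 8, and the assertions follow.
\end{proof}

\subsection{It suffices to look at the vertex of one quadric.}
Let $L\subset\HH$ be the two-dimensional subspace $a_0=b_0=0$, and consider the scheme
$$Z=Y_m\cap\{a_0=b_0=y_0=0\}.$$
It is an intersection of three quadrics in $\P^3$, and it is stable under $\iota$.

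\begin{proposition}\label{criterion}
Suppose that all points of $Z$ are rational double points of $Y_m$, and that their images in $\bar S_m$ form a configuration of type $R$ with ${\rm rank}(R)=7$. Then $\bar S_m$ is a Gorenstein $\Q$-homology projective plane with ample canonical class, singularity type $R$ and fundamental group $G$.
\end{proposition}

We need two lemmas about the other possible singular points.

\begin{lemma}\label{on}
A singular point of $Y_m$ with $y_0y_1y_2y_3=0$ lies in $G\cdot Z$.
\end{lemma}

\begin{proof}
By the Jacobian criterion there are constants $\mu_g$, not all zero, such that at this point
$$\mu_0y_0=\mu_1y_1=\mu_2y_2=\mu_3y_3,\qquad \sum\mu_g\,d(a_gb_g)=0.$$
One of the $y_g$ vanishes, so $a_gb_g=y_g^2=0$ whenever $\mu_g\ne0$. If the point is not in $G\cdot Z$, then for each such $g$ exactly one of $a_g,b_g$ vanishes. Thus $d(a_gb_g)$ is a nonzero multiple of $da_g$ or of $db_g$. This contradicts Lemma \ref{free}(1).
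\end{proof}

\begin{lemma}\label{off}
An isolated singular point of $Y_m$ with $y_0y_1y_2y_3\neq0$ is of type $A_n$ for some $n$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be the point. Near it, $Y_m$ is isomorphic to the hypersurface $\sum\sqrt{a_gb_g}=0$ in $\P(\HH)$, where the square roots take the values $y_g$ at $x$. For $\xi\in\HH$ put $A_g=a_g(\xi)/a_g(x)$ and $B_g=b_g(\xi)/b_g(x)$. The Taylor expansion of the equation at $x+\xi$ begins with
\begin{equation}\label{taylor}
\frac12\sum y_g(A_g+B_g)-\frac18\sum y_g(A_g-B_g)^2,
\end{equation}
and the linear part is zero. The linear map $T\colon\xi\mapsto(A_g-B_g)_g$ kills $x$. If it has rank 3, then the quadratic part is the restriction of a nondegenerate form on $\C^4$ to a hyperplane. It then has rank at least 2, and the singularity is of type $A_n$.

Suppose that ${\rm rank}(T)\le2$. Then $M'=M-{\rm diag}(b_g(x)/a_g(x))$ has rank at most 2. Let $\lambda_0,\dots,\lambda_3$ be its diagonal entries. The minors of $M'$ complementary to the entries $(0,1)$ and $(1,0)$ are
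$$\pm m_1(\lambda_2\lambda_3+m_1^2+m_2^2+m_3^2)+m_2m_3(\lambda_2-\lambda_3).$$
Both vanish, so $\lambda_2=\lambda_3$. Cyclically, $\lambda_1=\lambda_2=\lambda_3$. The same argument applied to the translate of the point by $e_2\in G$ gives $\lambda_0=\lambda_1$.

Thus $xm=rx$ for some $r\in\C^*$, and $y_g=\epsilon_g\sqrt r\,x_g$ with $\epsilon_g=\pm1$. Put $\epsilon=\sum\epsilon_ge_g$. The vanishing of the linear part of \eqref{taylor} says that
$$0=\sum_g\epsilon_g\big(\xi(r+m)\big)_g=\sum_g\big(\epsilon(r+\bar m)\big)_g\,\xi_g\qquad\text{for all }\xi.$$
Since $N(\epsilon)=4$, the quaternion $\epsilon$ is invertible. Hence $\bar m=-r$, which contradicts $m_1\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
A curve of singular points of $Y_m$ would meet the hyperplane $y_0=0$. By Lemma \ref{on} it would pass through a point of $G\cdot Z$, but these are isolated singularities. So all singularities of $Y_m$ are isolated, and by Lemmas \ref{on} and \ref{off} they are rational double points.

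By Lemma \ref{free}(3), the minimal resolution $S$ of $\bar S_m$ has $p_g=q=0$ and $K_S^2=2$. Noether's formula gives $b_2(S)=8$, so there are at most 7 exceptional curves. The configuration $R$ already accounts for 7. Hence $\bar S_m$ has no other singular point, and $b_2(\bar S_m)=1$. Finally, the complete intersection $Y_m$ is simply connected by the Lefschetz theorem, so $\pi_1(\bar S_m)=G$.
\end{proof}

The next lemma reduces the study of $Z$ to a computation at one point.

\begin{lemma}\label{vertex}
Let $P=(x,y)\in Z$ satisfy $y_1y_2y_3\ne0$. On an affine chart of $\P(\HH)$, near $x$, put
$$F=\sqrt{a_1b_1}+\sqrt{a_2b_2}+\sqrt{a_3b_3},$$
where the square roots take the values $y_j$ at $x$. Let $\nu$ be the order of vanishing of $F|_{\P(L)}$ at $x$.
\begin{enumerate}
\item The germ $(Y_m,P)$ is isomorphic to the hypersurface germ $F^2=a_0b_0$.
\item If $\nu=4$, then the points of $Z$ are $P$ and $\iota P$.
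\item If $\nu=3$, then $Z$ has exactly two more points $P'$ and $\iota P'$. They are singular points of $Y_m$ of type $A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solving for $y_1,y_2,y_3$ and substituting $y_0=-F$ gives (1). It also shows that $Z$ has length $\nu$ at $P$, and hence at $\iota P$.

Write $q_j=a_jb_j|_L$. The projection $Z\to\P(L)$ has finite fibres, and its image is contained in the zero set of the binary quartic
\begin{equation}\label{quartic}
\Phi=\prod_{\pm,\pm}\big(\sqrt{q_1}\pm\sqrt{q_2}\pm\sqrt{q_3}\big)=(q_1-q_2-q_3)^2-4q_2q_3.
\end{equation}
One factor is $F$, and the other three take the nonzero values $2y_1,-2y_2,-2y_3$ at $x$. So $\Phi$ vanishes to order exactly $\nu$ at $x$. If $\nu$ is finite, then $Z$ is finite, of length 8 by B\'ezout's theorem. This proves (2).

If $\nu=3$, the rest of $Z$ has length 2. As $\iota$ acts freely on it, it consists of two reduced points. At such a point the functions $a_0,b_0,y_0$ and $y_j^2-a_jb_j$ $(j=1,2,3)$ are local coordinates on $\P^6$. The remaining equation $y_0^2=a_0b_0$ therefore defines a point of type $A_1$.
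\end{proof}

Multiplying all four products $a_gb_g$ by one nonzero constant only rescales $y$. We do this freely below.

\subsection{The type $D_6\oplus A_1$ occurs.}
Let $c_1,c_2,c_3$ be the roots of
$$c^3-3c-6=0.$$
Put $d_1=c_2-c_3$ cyclically, and $\Delta=(c_1-c_2)(c_1-c_3)(c_2-c_3)$. Then $\Delta^2=-864\ne0$, and
\begin{equation}\label{sums}
\begin{gathered}
\sum c_j=0,\qquad\sum c_j^2=6,\qquad\sum c_j^3=18,\qquad\sum c_j^{-2}=\tfrac14,\\
\sum d_j=\sum c_jd_j=\sum c_j^3d_j=0,\qquad\sum c_j^2d_j=\Delta.
\end{gathered}
\end{equation}
We also have $\prod(6-c_j^2)=18$ and, cyclically,
\begin{equation}\label{ids}
c_2c_3=c_1^2-3=6/c_1,\qquad d_1^2=12-3c_1^2,\qquad d_2-d_3=-3c_1.
\end{equation}

Choose $\rho_j$ with $\rho_j^2=6-c_j^2$. Since $\rho_1^2=c_2^2+c_3^2\neq0$, there are complex numbers $\varphi_j$ such that
$$\cos\varphi_1=c_2/\rho_1,\qquad\sin\varphi_1=c_3/\rho_1\qquad\text{cyclically}.$$
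Put $\theta_0=0$, and $\theta_1=\varphi_2+\varphi_3$ cyclically. Then $\theta_2-\theta_3=\varphi_3-\varphi_2$, and the addition formulas give, cyclically,
\begin{equation}\label{trig}
\begin{aligned}
\rho_2\rho_3\cos\theta_1&=-c_1d_1,&\qquad\rho_2\rho_3\cos(\theta_2-\theta_3)&=-c_1^2,\\
\rho_2\rho_3\sin\theta_1&=2c_1^2-3,&\rho_2\rho_3\sin(\theta_2-\theta_3)&=-3.
\end{aligned}
\end{equation}
Define
\begin{equation}\label{defm}
\alpha=\sum\exp(i\theta_g)\,e_g,\qquad\beta=\sum\exp(-i\theta_g)\,e_g,\qquad m=\tfrac14\bar\alpha\beta.
\end{equation}

\begin{proposition}\label{D6}
The quaternion $m$ in \eqref{defm} is admissible, and the hypothesis of Proposition \ref{criterion} holds with $R=D_6\oplus A_1$.
\end{proposition}

\begin{proof}
1) \textit{Admissibility.}
The coefficient of $e_0$ in $m$ is 1, and cyclically
$$m_1=-\frac i2\big(\sin\theta_1+\sin(\theta_2-\theta_3)\big)=-\frac{ic_2c_3}{\rho_2\rho_3}.$$
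Therefore
$$m_j^2=-\frac{36}{c_j^2}\cdot\frac{6-c_j^2}{18}=2-\frac{12}{c_j^2}.$$
This is neither $0$ nor $-1$, because $c_j^2\ne6$ and $c_j\neq\pm2$. By \eqref{sums}, $N(m)=1+6-3=4$.

\medskip
2) \textit{A change of coordinates.}
Since $N(\alpha)N(\beta)=16N(m)\ne0$, the quaternion $\beta$ is invertible. Replace $b=xm$ by its multiple $b'=-4b/N(\beta)$, which is characterized by
\begin{equation}\label{rel}
x\bar\alpha+b'\bar\beta=0.
\end{equation}
Define linear forms $\sigma_g,\delta_g$ on $\HH$ by
$$\exp(i\theta_g)\,a_g=\sigma_g+i\delta_g,\qquad\exp(-i\theta_g)\,b'_g=\sigma_g-i\delta_g.$$
After rescaling $y$, the equations of $Y_m$ are $y_g^2=\sigma_g^2+\delta_g^2$. The relation \eqref{rel} becomes
$$\sum_{g,h}\big(\sigma_g\cos(\theta_g-\theta_h)+\delta_g\sin(\theta_g-\theta_h)\big)\,e_g\bar e_h=0.$$
Here the coefficient of $e_0$ is $\sum\sigma_g$, and that of $e_1$ is
\begin{multline*}
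(\sigma_1-\sigma_0)\cos\theta_1+(\delta_0+\delta_1)\sin\theta_1\\
-(\sigma_2-\sigma_3)\cos(\theta_2-\theta_3)-(\delta_2+\delta_3)\sin(\theta_2-\theta_3).
\end{multline*}
Substitute \eqref{trig} and use $2c_1^2-3=12/c_1+3$. We find that $(\sigma,\delta)$ identifies $\HH$ with the subspace of $\C^8$ defined by $\sum\sigma_g=0$ and, cyclically,
\begin{equation}\label{linear}
c_1^2(\sigma_2-\sigma_3)-c_1d_1(\sigma_1-\sigma_0)+\frac{12}{c_1}(\delta_0+\delta_1)+3\sum_g\delta_g=0.
\end{equation}

Consider the following three vectors.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
&\sigma_0&\delta_0&\sigma_j&\delta_j\\
\hline
p&0&0&c_j&0\\
v&0&0&2d_j&c_j(2c_j-3)\\
w&-3&0&1&c_j(4c_jd_j-\Delta)/12\\
\hline
\end{array}
$$
They satisfy $\sum\sigma_g=0$. By \eqref{sums} and \eqref{ids}, the left side of \eqref{linear} is
\begin{align*}
c_1^2d_1-c_1^2d_1&=0\quad\text{for }p,\\
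-6c_1^3-2c_1(12-3c_1^2)+12(2c_1-3)+36&=0\quad\text{for }v,\\
-4c_1d_1+(4c_1d_1-\Delta)+\Delta&=0\quad\text{for }w.
\end{align*}
So they belong to $\HH$, and $p,v$ form a basis of $L=\{\sigma_0=\delta_0=0\}$. As $\sigma_0$ and $\delta_0$ are independent, we can choose $w'\in\HH$ with $\sigma_0=0$ and $\delta_0=1$. Then
$$x=p+tv+sw+uw'$$
defines affine coordinates $(t,s,u)$ on $\P(\HH)$. In them $\sigma_0=-3s$ and $\delta_0=u$, and $\P(L)$ is the $t$-axis.

\medskip
3) \textit{The point of type $D_6$.}
Let $P\in Z$ be the point with $x=p$ and $y=(0,c_1,c_2,c_3)$. Since $\sum_j\sigma_j=3s$, the function of Lemma \ref{vertex} is
$$F=\sum_j\sqrt{\sigma_j^2+\delta_j^2}=3s+z,\qquad\text{where}\quad z\equiv\sum_j\frac{\delta_j^2}{2\sigma_j}\pmod{(t,s,u)^4}.$$
The local equation $F^2=9s^2+u^2$ of $Y_m$ is thus
\begin{equation}\label{local}
u^2=z(6s+z).
\end{equation}
The $\delta_j$ vanish at the origin, so $z\in(t,s,u)^2$. From the table and \eqref{sums} we read off three coefficients of $z$:
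\begin{align*}
t^2&:\quad\tfrac12\sum c_j(2c_j-3)^2=\tfrac12(4\cdot18-12\cdot6)=0,\\
t^3&:\quad-\sum d_j(2c_j-3)^2=-4\Delta,\\
ts&:\quad\tfrac1{12}\sum c_j(2c_j-3)(4c_jd_j-\Delta)=\tfrac1{12}(-12\Delta-12\Delta)=-2\Delta.
\end{align*}
Give $t,s,u$ the weights $2,4,5$. The only monomials of weight at most 6 in $(t,s,u)^2$ are $t^2$, $t^3$ and $ts$. Hence, up to terms of weight greater than 10, equation \eqref{local} reads
$$0=u^2+12\Delta\,ts(s+2t^2)=u^2+12\Delta\big(t(s+t^2)^2-t^5\big).$$
This is a weighted homogeneous equation of type $D_6$. Adding terms of higher weight to a weighted homogeneous equation of a rational double point does not change its type \cite[\S12.6]{AGV}. So $P$ is a point of type $D_6$.

\medskip
4) \textit{The point of type $A_1$.}
On $\P(L)$ we have $F=-4\Delta t^3+\cdots$, so $\nu=3$. By Lemma \ref{vertex}(3), $Z$ consists of $P$, $\iota P$ and two points $P'$, $\iota P'$ of type $A_1$. Since $Y_m\to\bar S_m$ is \'etale, their images are one point of type $D_6$ and one of type $A_1$.
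\end{proof}

Propositions \ref{criterion} and \ref{D6} give the surface announced in Theorem \ref{main}. The other types listed there are supplied by \cite{Szabo} for $K^2=1$, by \cite{Frapporti} for $2A_3\oplus A_1$, by \cite{Keum} for $3A_2$, and by Theorem \ref{thmA7} below for $A_7$.

\section{An explicit example of type $A_7$}\label{A7}

The surface of type $D_6\oplus2A_1$ in \cite[6.13]{Szabo} is specified by numerical approximations. The following surface of type $A_7$ does not rely on it.

\begin{theorem}\label{thmA7}
Let $m_1=\sqrt{15}/3$ and $m_2=m_3=\sqrt{-10}/3$. Then $\bar S_m$ is a Gorenstein $\Q$-homology projective plane with ample canonical class, singularity type $A_7$ and fundamental group $G$.
\end{theorem}

\begin{proof}
We have $m_1^2=5/3$, $m_2^2=m_3^2=-10/9$ and $N(m)=4/9$, so $m$ is admissible. Write $k=\sqrt{15}$. Define affine coordinates $(r,s,t)$ on $\P(\HH)$ by $a_0=r$ and
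\begin{align*}
m_1a_1&=6(1+kt)+s,\\
m_2a_2&=-(3+k)-3(1+k)t,\\
m_3a_3&=-(3-k)+3(1-k)t.
\end{align*}
From \eqref{M} we get $b_0=r-s$ and
\begin{align*}
m_1b_1&=-4(1-kt)+s+\tfrac53r,\\
m_2b_2&=\tfrac23(3-k)+2(1-k)t+\tfrac29(ks-5r),\\
m_3b_3&=\tfrac23(3+k)-2(1+k)t-\tfrac29(ks+5r).
\end{align*}
We rescale the products to $q_g=-\frac5{18}a_gb_g$. The line $\P(L)$ is given by $r=s=0$, and on it
$$q_1=4-60t^2,\qquad q_2=1+12t+21t^2,\qquad q_3=1-12t+21t^2.$$
Let $P\in Z$ be the point over the origin with $y=(0,-2,1,1)$. The quartic \eqref{quartic} is
$$\Phi=(2-102t^2)^2-4(1-102t^2+441t^4)=8640\,t^4.$$
As seen in the proof of Lemma \ref{vertex}, its order of vanishing is $\nu$. So $\nu=4$, and the points of $Z$ are $P$ and $\iota P$.

Modulo $(r,s,t)^2$ we have
$$q_1\equiv4-\tfrac13(5r+s),\qquad q_2+q_3\equiv2+\tfrac53(r-s),$$
and therefore $F\equiv\frac1{12}(5r+s)+\frac56(r-s)=\frac14(5r-3s)$. Give $r,s,t$ the weights $4,4,1$. Up to terms of weight greater than 8, the local equation $F^2-q_0$ is
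$$\Big(\tfrac14(5r-3s)+\gamma t^4\Big)^2+\tfrac5{18}r(r-s),\qquad\gamma\neq0.$$
This is a nondegenerate quadratic form in $r,s,t^4$. Its restriction to $t=0$ is
$$\tfrac1{144}(265r^2-310rs+81s^2),$$
which is also nondegenerate, because $155^2-265\cdot81=2560$. Completing squares brings it to the form $r'^2+s'^2+t^8$. Hence $P$ is a point of type $A_7$, and Proposition \ref{criterion} applies.
\end{proof}

\end{document}
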